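\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\BM}{{\rm BM}}
\newcommand{\uf}{{\rm uf}}
\newcommand{\PH}{{\rm PH}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\asdim}{asdim}

\title{Sharp convergence of magnitude--path spectral sequences\\ to coarse homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asao constructed Borel--Moore and uniformly finite magnitude--path spectral sequences, which converge to the coarse and uniformly finite homology of a graph, and proved that they degenerate at $E^2$ for diagonal graphs. We give a sharp bound on their rate of convergence in terms of the ordinary magnitude--path spectral sequence. If the ordinary sequence is uniformly trivial at $E^{m+2}$ and the graph has asymptotic dimension $a$, then both degenerate at $E^{(a+1)m+2}$. This page is optimal for all $a\geq0$ and $m\geq1$.

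For quasi-transitive graphs of finite asymptotic dimension we also prove converses. In particular, the natural map from Borel--Moore path homology to coarse homology is an isomorphism if and only if ordinary reduced path homology vanishes, and the same holds in the uniformly finite setting. For Cayley graphs of finite asymptotic dimension, finite convergence is equivalent to type $FP_\infty$. Degeneration at a finite page holds for hyperbolic groups and Coxeter systems, but fails for a group with a finite aspherical presentation.
\end{abstract}

\tableofcontents

\section{Introduction}

The coarse homology of Roe \cite{Roe} and the uniformly finite homology of Block--Weinberger \cite{BW} can both be computed from tuples of points. For a connected locally finite graph $X$, let $C_n$ be the group of finite integral combinations of tuples $(x_0,\dots,x_n)$ of vertices. Allowing infinite combinations on which {\it the length} $L(x_0,\dots,x_n)=\sum_i d(x_i,x_{i+1})$ is bounded, we obtain a complex $C^\BM_\ast$ whose homology $H^\BM_\ast(X)$ is the coarse homology. Its chains with bounded coefficients form a complex $C^\uf_\ast$, whose homology is the uniformly finite homology $H^\uf_\ast(X)$. Throughout, $\bullet$ stands for $\BM$ or $\uf$, and in the second case $X$ is assumed to have bounded geometry.

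Let $F_p$ denote the chains of length at most $p$. On $C_\ast$ this filtration gives {\it the ordinary magnitude--path spectral sequence} $E$ of \cite{HW,A0}, which converges to the homology of a point; see \cite{DIMZ,LRW} for its homotopy theory. On $C^\bullet_\ast$ it gives the spectral sequence $E^\bullet$ of Asao \cite{A}. By \cite[Theorem~1.1]{A}, the latter starts from magnitude homology, has path homology $\PH^\bullet_\ast(X)$ on the $p$-axis of its second page, and converges to $H^\bullet_\ast(X)$. In particular there is {\it an edge map} $\PH^\bullet_\ast(X)\to H^\bullet_\ast(X)$.

This convergence comes with no rate, and a term may fail to stabilize \cite[Section~5.4]{A}. Asao proves that the term at $(0,0)$ stabilizes at $E^2$. For {\it diagonal} graphs, namely those with $E^1_{p,q}=0$ for $q\neq0$, he proves that $E^\bullet$ degenerates at $E^2$ and that path homology computes $H^\bullet_\ast(X)$ \cite[Proposition~5.9, Theorem~1.4]{A}. Misawa--Nishimura--Saito--Tanaka \cite{MNST} have since found more diagonal graphs, including the weakly modular ones. In this paper we remove the diagonality hypothesis and compare the three spectral sequences on all pages.

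We define {\it the depth} of one of these spectral sequences to be the least $s\geq0$ such that
\[
d^r=0\ \text{ for } r\geq s+2,\qquad E^\infty_{p,q}=0\ \text{ for } q<-s,
\]
or $\infty$ if there is none. We write $\mu(X)$ and $\mu^\bullet(X)$ for the depths of $E$ and $E^\bullet$. Thus $\mu(X)\leq m$ means that $E^{m+2}$ is a single copy of $\Z$ at the origin. Equivalently, every finite reduced cycle in $F_p$ bounds in $F_{p+m+1}$. Asking in addition for uniform control on the diameters of the fillings defines {\it the uniform depth} $\bar\mu(X)$ (Definition \ref{U}). It equals $\mu(X)$ for quasi-transitive graphs, and it is $0$ for diagonal graphs.

\begin{thm}[Propositions \ref{forward} and \ref{sharp}]\label{A}
Let $X$ be a locally finite graph with $\bar\mu(X)\leq m<\infty$ and asymptotic dimension at most $a\leq\infty$. Then the differentials $d^r$ of $E^\bullet$ with target in total degree $n$ vanish for
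\[
r\geq m\min\{n,a+1\}+2,
\]
and $E^{\bullet,\infty}_{p,n-p}=0$ for $n\geq1$ and $p>n+m\min\{n-1,a+1\}$. In particular, if $a<\infty$, then
\[
\mu^\bullet(X)\leq(a+1)m.
\]
This is optimal: for all integers $a\geq0$ and $m\geq1$ there is a graph with a free cocompact action of $\Z^a$ and with $\bar\mu=m$, for which $d^{(a+1)m+1}\neq0$ in both $E^\BM$ and $E^\uf$.
\end{thm}

The cases $n=0$ and $m=0$ recover the two results of \cite{A} above, and the case $m=0$ already contains non-diagonal graphs (Example \ref{examples}). For the edge map we need a hypothesis on ordinary path homology only.

\begin{thm}[Proposition \ref{forward}]\label{B}
If a locally finite graph $X$ is uniformly path-acyclic in degrees at most $n$, then $\PH^\bullet_i(X)\to H^\bullet_i(X)$ is bijective for $i\leq n$ and surjective for $i=n+1$.
\end{thm}

Theorem \ref{B} follows the known principle that a uniformly acyclic complex computes coarse homology; see \cite{Roe,Ma}. Our second main result gives converses to Theorems \ref{A} and \ref{B}. We say that a spectral sequence {\it converges finitely} if each position $(p,q)$ receives only finitely many nonzero differentials and each total degree contains only finitely many nonzero $E^\infty$-terms.

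\begin{thm}[Proposition \ref{equiv}]\label{C}
Let $X$ be a locally finite quasi-transitive graph of asymptotic dimension $a<\infty$. For each of $\bullet=\BM,\uf$, we have the following.
\begin{enumerate}
\item The edge map $\PH^\bullet_\ast(X)\to H^\bullet_\ast(X)$ is an isomorphism if and only if $\PH_n(X)=0$ for all $n\geq1$.
\item $E^\bullet$ converges finitely if and only if $E$ does.
\item $\mu^\bullet(X)\leq(a+1)\mu(X)$ and $\mu(X)\leq4(a+1)\mu^\bullet(X)$.
\end{enumerate}
\end{thm}

For groups, the second statement becomes a finiteness criterion, in the spirit of Strebel's criterion \cite{St} for groups of finite cohomological dimension.

\begin{thm}[Propositions \ref{FP}, \ref{balls} and \ref{distorted}]\label{D}
Let $X$ be a locally finite Cayley graph of a group $G$.
\begin{enumerate}
\item If $G$ is of type $FP_\infty$, then $E^\bullet$ converges finitely. The converse holds if $\asdim G<\infty$.
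\item $E^\bullet$ has finite depth if $G$ is hyperbolic or free abelian, or is a Coxeter group with its standard generators.
\item There is a group with a finite aspherical presentation and finite asymptotic dimension for which none of $E$, $E^\BM$, $E^\uf$ degenerates at a finite page, for any finite generating set.
\end{enumerate}
\end{thm}

Examples \ref{examples} and \ref{thompson} show that we cannot omit uniformity from Theorems \ref{A} and \ref{B}, quasi-transitivity from Theorem \ref{C}, or finite dimension from Theorem \ref{C} (2). We do not know whether finite dimension is needed in Theorem \ref{C} (1), and we do not claim that the factor $4$ is optimal.

\paragraph{Organization of the paper.}
Section \ref{prelim} restates each convergence property as the vanishing of maps between relative homology groups. Section \ref{up} transfers such vanishing from finite to infinite chains, and Section \ref{down} transfers it back. Section \ref{opt} constructs the extremal graphs from hyperplane arrangements, and Section \ref{groups} treats Cayley graphs.

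\section{Preliminaries}\label{prelim}
We first define the uniform filling conditions. We then introduce the complexes on which we work and relate them to the spectral sequences.

\subsection{Conventions and filling conditions}
Graphs are connected and locally finite. A graph is {\it quasi-transitive} if its automorphism group has finitely many orbits of vertices. We use asymptotic dimension in the following form, obtained from the usual one \cite{BD} by collapsing the pieces of a cover: $\asdim X\leq a$ if, for every $\lambda$, some map $\phi:X\to X$ at bounded distance from the identity takes at most $a+1$ values on each set of diameter at most $\lambda$.

Chains are normalized, so a tuple with two equal consecutive entries is zero. This does not change the pages $E^r$ for $r\geq1$ \cite[Remark~4.2]{A}, and it gives $F_pC_n=0$ for $p<n$. {\it A reduced cycle} is a finite cycle whose coefficients, if the degree is $0$, sum to zero. {\it Acyclic} refers to reduced homology for augmented complexes. The subcomplex
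\[
C\la x,p\ra=\Z\la (x_0,\dots,x_n)\mid d(x,x_0)+L(x_0,\dots,x_n)\leq p\ra\subset C_\ast
\]
is acyclic, because it is preserved by prepending $x$.

We also use the acyclic carrier lemma. Assign to each basis element of an augmented complex an acyclic subcomplex of a second one, containing the subcomplexes assigned to the terms of its boundary. Then some augmentation-preserving chain map is carried by this assignment, and any two such maps are joined by a carried homotopy.

\begin{df}\label{U}
For $0\leq k\leq k'$, we say that $X$ satisfies $U_n(k,k')$ if for every $R$ there is $S$ with the following property: for all $x\in X$, each reduced cycle in $F_{n+k}C_n$ with vertices in $B(x,R)$ bounds a chain in $F_{n+1+k'}C_{n+1}$ with vertices in $B(x,S)$. We call $X$ {\it uniformly path-acyclic in degree $n$} if $U_n(0,0)$ holds. We let $\bar\mu(X)$ be the least $m$ such that $U_n(k,k+m)$ holds for all $n,k\geq0$, or $\infty$ if there is none.
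\end{df}

\begin{lem}\label{basic}
\begin{enumerate}
\item $U_0(k,k)$ always holds.
\item If $X$ is quasi-transitive, then $U_n(k,k')$ holds as soon as each reduced cycle in $F_{n+k}C_n$ bounds in $F_{n+1+k'}C_{n+1}$.
\item If $X$ is diagonal, then $\bar\mu(X)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) holds because balls are connected. For (2), the cycles in a ball form a finitely generated group, and there are finitely many orbits of balls of radius $R$.

For (3), a reduced cycle in $F_pC_n$, $p\geq n$, with vertices in $B(x,R)$ bounds some $c\in C\la x,R+p\ra$. Suppose that the largest length $\ell$ occurring in $c$ exceeds $p+1$. The part of $c$ of length $\ell$ is an off-diagonal magnitude cycle. Hence it is the magnitude boundary of a chain $b$ of length $\ell$, which we may take to involve no new initial points. Then $b\in C\la x,R+p\ra$ and $c-\del b\in F_{\ell-1}$. Repeating this, we reach $F_{p+1}$.
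\end{proof}

\subsection{Complexes over a graph}
The following is a variant of the controlled complexes of coarse topology; compare \cite{Ma}.

\begin{df}
Let $Q$ be a $\Z$-graded complex of based free abelian groups, in which each basis element has {\it a position} in $X$ and {\it a height} in $\Z_{\geq0}$. Let $Q[x,R]$ be spanned by the basis elements of height at most $R$ with position in $B(x,R)$. We call $Q$ {\it a complex over $X$} if
\begin{itemize}
\item each $Q_n[x,R]$ has finite rank, and $\del$ does not increase heights,
\item for all $n,R$ there is $S$ with $\del Q_n[x,R]\subset Q_{n-1}[x,S]$ for all $x$.
\end{itemize}
{\it A morphism} $f:Q\to Q'$ is a chain map which preserves positions and does not increase heights. It is {\it uniformly null in degree $n$} if for every $R$ there is $S$ such that, for all $x$, it sends the cycles of $Q_n[x,R]$ into $\del Q'_{n+1}[x,S]$.
\end{df}

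We write $Q^\BM$ for the complex of possibly infinite sums of bounded height, and $Q^\uf$ for those with bounded coefficients. In statements about $\uf$ we assume also that, for fixed $n$ and $R$, the rank of $Q_n[x,R]$ and the matrix entries of $\del$ and of the morphisms on $Q_n[x,R]$ are bounded independently of $x$.

Let $Q_{\leq l}$ be the subcomplex of height at most $l$. If $Q$ has bounded height, its finitely supported cochains form a complex $Q^\vee$ over $X$, where we put $n$-cochains in degree $-n$ and give them height $0$. As chain complexes, $Q^{\vee\vee}=Q$.

\subsection{The shifted filtration}
We use Deligne's d\'ecalage \cite{De} of the length filtration,
\[
D_kC_n=\{c\in F_{n+k}C_n\mid \del c\in F_{n-1+k}C_{n-1}\}\qquad(k\geq0),
\]
and likewise for $C^\bullet$. Note that $D_0$ is the path chain complex. We put
\[
R_n(k)=H_n(C/D_kC),\qquad R^\bullet_n(k)=H_n(C^\bullet/D_kC^\bullet).
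\]

A chain in $F_{n+k}C_n$ lies in $D_k$ exactly when its part of length $n+k$ is a magnitude cycle. Let ${\rm MC}^x_{n,\ell}$ be spanned by the tuples of degree $n$ and length $\ell$ starting at $x$. The magnitude differential preserves $x$, and its kernel in ${\rm MC}^x_{n,\ell}$ is a direct summand. Choose a basis of the kernel and give it height $\ell-n$. Complete it to a basis by elements of height $\ell-n+1$, and give all these elements position $x$. Under bounded geometry, only finitely many matrices occur as the magnitude differential for fixed $n$ and $\ell$, and we make one choice for each matrix.

Now $C$ is a complex over $X$ with $C_{\leq k}=D_kC$. Each $C/D_kC$ is a complex over $X$ which is zero in degrees at most $0$, and $(C/D_kC)^\bullet=C^\bullet/D_kC^\bullet$.

\begin{lem}\label{dictionary}
The following hold for $C$, and also for $C^\bullet$.
\begin{enumerate}
\item Fix $n,P,s\geq0$. The differentials $d^r$ with $r\geq s+2$ into the positions $(p,n-p)$, $p\leq P$, all vanish if and only if, for each $p\leq P$, every boundary lying in $F_pC_n$ bounds in $F_{p+s+1}$.
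\item The map $R_n(k)\to R_n(k')$ is zero if and only if every boundary lying in $F_{n-1+k}C_{n-1}$ bounds in $F_{n+k'}$, and $E^\infty_{p,n-p}=0$ for $p>n+k'$.
\item The depth is at most $s$ if and only if $R_n(k)\to R_n(k+s)$ is zero for all $n,k$. Finite convergence holds if and only if, for all $n,k$, some map $R_n(k)\to R_n(k')$ is zero. The edge map is an isomorphism if and only if $R_\ast(0)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The ``if'' part is immediate from the definition of $d^r$. For the converse we use induction on $p$. Let $z=\del c\in F_p$ with $c\in F_{p+r}$ and $r\geq s+2$. Since $d^r[c]=0$, we have $z=z'+\del c'$ with $z'\in F_{p-1}$ and $c'\in F_{p+r-1}$. By induction $z'$ bounds in $F_{p+s}$, so $z$ bounds in $F_{p+r-1}$. We repeat this until $r=s+1$.

(2) The condition on $E^\infty$ says that each $n$-cycle is homologous to one in $F_{n+k'}$. The map is zero exactly when each $c\in C_n$ with $\del c\in F_{n-1+k}$ lies in $F_{n+k'}C_n+\del C_{n+1}$. This implies both conditions. Conversely, the first condition gives $c'\in F_{n+k'}$ with $\del c'=\del c$, and the second applies to $c-c'$.

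(3) follows from (1), (2) and the exact sequence of the pair $(C,D_0C)$.
\end{proof}

Since $C$ is acyclic, Lemmas \ref{basic} and \ref{dictionary} show that, for quasi-transitive $X$,
\begin{equation}\label{qt}
U_n(k,k')\iff R_{n+1}(k)\to R_{n+1}(k')\text{ is zero}.
\end{equation}
In particular $\bar\mu(X)=\mu(X)$ for such graphs.

\section{From finite chains to infinite chains}\label{up}
Here we prove the bounds of Theorem \ref{A}, together with Theorem \ref{B}. We cut an infinite cycle into bounded pieces and fill them in $a+1$ rounds.

\subsection{A controlled ghost lemma}
The next lemma is a controlled analogue of Kelly's theorem on composites of homologically trivial maps \cite{Ke}. Its proof is a zigzag in a \v{C}ech double complex.

\begin{lem}\label{ghost}
Let $f_j:Q^j\to Q^{j+1}$, $0\leq j\leq e$, be morphisms of complexes over $X$ such that $f_j$ is uniformly null in degree $n-e+j$. Suppose that $\asdim X\leq e$ or that $Q^0_{n-e-1}=0$. Then $f_e\cdots f_0$ is zero on $H_n((Q^0)^\bullet)$.
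\end{lem}
\begin{proof}
For a complex $Q$ over $X$, let $T_j(Q)$ consist of the formal sums $\sum_\sigma\sigma\otimes c_\sigma$ over oriented simplices $\sigma=y_0\wedge\dots\wedge y_j$ of vertices of $X$, subject to the following condition: for some $R$, each nonzero term has ${\rm diam}\,\sigma\leq R$ and $c_\sigma\in Q[y_0,R]$. In the case $\uf$ we also require bounded coefficients. Put $T_{-1}(Q)=Q^\bullet$. The augmented simplicial boundary defines $\delta:T_j\to T_{j-1}$. It commutes with the differential $\del$ of $Q$, and $\delta^2=0$.

Let $z\in(Q^0)^\bullet_n$ be a cycle, and let $\pi_x$ be the projection to position $x$. We put
\[
z_{x_0\dots x_j}=\pi_{x_j}\del\cdots\pi_{x_1}\del\,\pi_{x_0}z\in Q^0_{n-j}.
\]
There is $\lambda$ such that, for $j\leq e+1$, this chain lies in $Q^0[x_0,\lambda]$ and vanishes unless ${\rm diam}\{x_0,\dots,x_j\}\leq\lambda$. If $\asdim X\leq e$, choose $\phi$ for this $\lambda$; otherwise let $\phi$ be the identity. Define
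\[
z^j=\sum_{x_0,\dots,x_j}\phi(x_j)\wedge\dots\wedge\phi(x_0)\otimes z_{x_0\dots x_j}\in T_j(Q^0).
\]
Either hypothesis gives $z^{e+1}=0$. For $j\geq1$, the sum of $z_{x_0\dots x_j}$ over $x_i$ is zero if $i<j$, by $\del z=0$ and $\del^2=0$. For $i=j$ it is $\del z_{x_0\dots x_{j-1}}$. Hence
\[
\delta z^0=z,\qquad \delta z^j=\del z^{j-1}\quad(j\geq1).
\]

We omit the maps $f_j$ from the notation. Starting from $w^{e+1}=w^{e+2}=0$, we construct $w^j\in T_j(Q^{e+1-j})$ for $j=e,\dots,0$ with
\[
\del w^j=z^j-\delta w^{j+1}.
\]
The right-hand side lies in $T_j(Q^{e-j})$, and its image under $\del$ is $\delta z^{j+1}-\delta(z^{j+1}-\delta w^{j+2})=0$. So its coefficients are cycles in $Q^{e-j}_{n-j}[y_0,R]$ for a common $R$. Since $f_{e-j}$ is uniformly null in degree $n-j$, we can fill them in $Q^{e+1-j}[y_0,S]$ for a common $S$. This defines $w^j$. In the case $\uf$, these filling problems are integral linear systems with bounded size and bounded entries. There are finitely many such systems, so we can choose the solutions with bounded coefficients. Finally $\del\delta w^0=\delta z^0=z$.
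\end{proof}

\subsection{The page of degeneration and the edge map}

\begin{lem}\label{step}
If $U_n(k,k')$ holds, then $C/D_kC\to C/D_{k'}C$ is uniformly null in degree $n+1$.
\end{lem}
\begin{proof}
Let $c\in C_{n+1}[x,R]$ with $\del c\in D_kC$. The vertices of $c$ lie in $B(x,2R+n+1)$. Hence $\del c=\del c'$ for some $c'\in F_{n+1+k'}$ with vertices in $B(x,S)$, where $S\geq 2R+n+1$ is independent of $x$ and $c$. We have $c'\in D_{k'}C$. The cycle $c-c'$ bounds the chain obtained by prepending $x$, which has position $x$ and length at most $2S(n+2)$.
\end{proof}

\begin{prp}\label{forward}
Let $\asdim X\leq a\leq\infty$.
\begin{enumerate}
\item If $\bar\mu(X)\leq m$, then $R^\bullet_n(k)\to R^\bullet_n(k+m\min\{n-1,a+1\})$ is zero for all $n\geq1$ and $k\geq0$. Hence the bounds of Theorem \ref{A} hold.
\item If $U_i(0,0)$ holds for $i\leq n$, then $R^\bullet_i(0)=0$ for $i\leq n+1$. Hence Theorem \ref{B} holds.
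\item If for all $n,k$ some $U_n(k,k')$ holds, then $E^\bullet$ converges finitely.
\end{enumerate}
\end{prp}
\begin{proof}
We have $R^\bullet_0(k)=0$. Let $n\geq1$ and $e=\min\{n-1,a\}$. By Lemmas \ref{ghost} and \ref{step}, the map $R^\bullet_n(k_0)\to R^\bullet_n(k_{e+1})$ is zero whenever
\[
U_{n-e-1+j}(k_j,k_{j+1})\text{ holds for }0\leq j\leq e.
\]
This gives (3) by Lemma \ref{dictionary}. It gives (2) by taking all $k_j=0$ and using the exact sequence of the pair. For (1), take $k_{j+1}=k_j+m$, except that when $e=n-1$ we may take $k_1=k_0$ by Lemma \ref{basic} (1). The total increase is $m\min\{n-1,a+1\}$. By Lemma \ref{dictionary}, the statement for $R^\bullet_{n+1}$ bounds the differentials into total degree $n$, and the statement for $R^\bullet_n$ bounds the $E^\infty$-terms.
\end{proof}

\begin{eg}\label{examples}
Let $Y$ be the pentagonal prism with a cone attached along one of its pentagons, and label the other pentagon by $\Z/5$.
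\begin{enumerate}
\item The quasi-transitive graph $Y\square\Z$ is exhausted by convex subgraphs which are $1$-homotopy equivalent to a point. So $\bar\mu=0$ by \cite[Proposition~5.18]{A}. It is not diagonal. Indeed, $(0,1,3)$ is a magnitude cycle of length $3$, and the only walk of three steps from $0$ to $3$ has magnitude boundary $(0,1,3)-(0,2,3)$.
\item Let $M$ be the box product of a pentagon and a ray. Summing the translates of the prism homotopy for the shift shows that $\PH^\BM_\ast(M)=0=H^\BM_\ast(M)$. Thus the edge map is an isomorphism, although $\PH_1(M)=\Z$.
\item Glue $Y$ to the end of $M$ along $\Z/5$. As in (1), the resulting graph $X$ has $\mu(X)=0$. The Mayer--Vietoris sequence \cite[Proposition~6.3]{A} gives $\PH^\BM_2(X)=\Z$. However $H^\BM_\ast(X)=0$, since $X$ is quasi-isometric to $M$.
\end{enumerate}
\end{eg}

\section{From infinite chains to finite chains}\label{down}
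To prove Theorem \ref{C}, we dualize, apply Lemma \ref{ghost} to cochains, and dualize again. The difficulty is that $Q^\uf$ is not the dual of a complex of finitely supported cochains. We deal with it by passing through coefficients in $\R/\Z$.

\subsection{A duality lemma}
We use two facts about Polish spaces \cite{Kec}: analytic sets are universally measurable, and a Borel relation with nonempty sections has a universally measurable selector (Jankov--von Neumann). The treatment of an almost additive function below is inspired by the linearity test of \cite{BLR}.

\begin{lem}\label{dual}
Let $Q\xrightarrow{f}Q'\xrightarrow{g}Q''$ be morphisms of complexes over $X$, where $Q$ has bounded height. Suppose that $f$ is zero on $H_{n-1}(Q^\bullet)$ and $g$ is zero on $H_n((Q')^\bullet)$. Then, for all large $l$, the dual map $(Q''_{\leq l})^\vee\to Q^\vee$ is zero on $H_{-n}$.
\end{lem}
\begin{proof}
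Let $\Gamma$ be the group of possibly infinite $n$-cycles of $Q$ with coefficients in $\R/\Z$. It is compact and metrizable, and we give it the Haar probability measure. For $\xi\in\Gamma$, let $\tilde\xi$ be the lift with coefficients in $[0,1)$. Then $\del\tilde\xi$ is an integral cycle of $Q^\bullet$. Hence $f\del\tilde\xi=\del w(\xi)$ for some $w(\xi)\in(Q')^\bullet_n$. This is a Borel relation between $\xi$ and $w$ in the product topologies, so we may choose $w$ measurably.

The real chain $\zeta(\xi)=f\tilde\xi-w(\xi)$ is a cycle, and
\[
\Delta(\xi,\eta)=\zeta(\xi)+\zeta(\eta)-\zeta(\xi+\eta)
\]
is an integral cycle of $(Q')^\bullet$. So $g\Delta(\xi,\eta)$ bounds in $(Q''_{\leq l})^\BM$ for some $l$ depending on $(\xi,\eta)$. For fixed $l$ this event is measurable, because the boundaries form an analytic set. For all large $l$ it therefore has probability at least $9/10$, and also $gf(Q)\subset Q''_{\leq l}$. Fix such an $l$.

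Let $\alpha$ be a finitely supported $n$-cocycle of $Q''_{\leq l}$, extended by zero to the other basis elements. Put $\beta=\alpha gf$ and
\[
u(\xi)=\la\alpha,g\zeta(\xi)\ra\in\R,\qquad \varphi(t)=\int_\Gamma e^{2\pi itu(\xi)}\,d\xi .
\]
We have $u(\xi)+u(\eta)=u(\xi+\eta)$ with probability at least $9/10$. Since $\xi+\eta$ is Haar distributed, we obtain $|\varphi(t)^2-\varphi(t)|\leq1/5$ for all $t\in\R$. This excludes $|\varphi(t)|=1/2$. As $\varphi$ is continuous and $\varphi(0)=1$, it follows that $\varphi(1)\neq0$.

On the other hand, $u(\xi)\equiv\la\beta,\xi\ra$ modulo $\Z$, so $\varphi(1)$ is the integral of a character of $\Gamma$. This character must be trivial, that is, $\beta$ annihilates $\Gamma$. But $\Gamma$ is the group of all homomorphisms $Q^\vee_{-n}\to\R/\Z$ which vanish on coboundaries. Hence $\beta$ is a coboundary.
\end{proof}

\subsection{The converse statements}

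\begin{lem}\label{back}
Let $X$ be quasi-transitive with $\asdim X\leq a<\infty$, and let $k_0\leq\dots\leq k_{4a+4}$. If $R^\bullet_i(k_j)\to R^\bullet_i(k_{j+1})$ is zero for all $j$ and all $i\leq n+a+1$, then $R_n(k_0)\to R_n(k_{4a+4})$ is zero.
\end{lem}
\begin{proof}
Fix $l_0\geq k_0$. We choose $l_0\leq l_1\leq\dots\leq l_{2a+2}$ successively, with $l_j\geq k_{2j}$, and put $A_j=D_{l_j}C/D_{k_{2j}}C$. Applying Lemma \ref{dual} to
\[
A_j\to C/D_{k_{2j+1}}C\to C/D_{k_{2j+2}}C,
\]
we find $l_{j+1}$ such that $A^\vee_{j+1}\to A^\vee_j$ is zero on $H_{-i}$ for all $i\leq n+a+1$. The automorphisms of $X$ act on these complexes compatibly with positions. So, as in Lemma \ref{basic} (2), these maps are uniformly null in the same degrees.

By Lemma \ref{ghost}, each of the two maps
\[
A^\vee_{2a+2}\to A^\vee_{a+1}\to A^\vee_0
\]
is zero on Borel--Moore homology in degrees $-n$ and $-n-1$. These complexes have height $0$, so the Borel--Moore case of Lemma \ref{dual} shows that $H_n(A_0)\to H_n(A_{2a+2})$ is zero. Every class of $R_n(k_0)$ comes from $H_n(A_0)$ for some $l_0$, and the lemma follows.
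\end{proof}

\begin{prp}\label{equiv}
Theorem \ref{C} holds.
\end{prp}
\begin{proof}
By Lemma \ref{dictionary} (3), each property is a vanishing statement for $R_\ast$ or $R^\bullet_\ast$. Here $R_\ast(0)=0$ means that $\PH_n(X)=0$ for $n\geq1$. The implications from $R_\ast$ to $R^\bullet_\ast$ follow from \eqref{qt} and Proposition \ref{forward}. For the converses we apply Lemma \ref{back}. In (1) we take all $k_j=0$. In (2) we choose each $k_{j+1}$ large enough for the finitely many degrees involved. In (3) we take $k_j=k+j\mu^\bullet(X)$.
\end{proof}

\section{Optimality of the bound}\label{opt}
The extremal graphs are tope graphs of periodic hyperplane arrangements restricted to a tube. Koizumi \cite{Ko}, following work with Liu \cite{KL}, computed the magnitude homology of tope graphs by a recursion over faces. We need the later pages, and so we prove a recursion of the same kind for the filtered complex itself.

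\subsection{The construction}
Fix $a\geq0$ and $m\geq1$. Choose $V_0,\dots,V_a\subset\R^2$ with $\#V_0=m+2$ and $\#V_i=m+1$ for $i\geq1$. We require that the vectors in $V_0$ and the differences of the unordered pairs in $V_1,\dots,V_a$ be nonzero and pairwise non-parallel. In $\R^2\times\R^a\ni(\theta,t)$, consider the hyperplanes
\[
\la v,\theta\ra=0\quad(v\in V_0),\qquad \la v,\theta\ra+t_i=b\quad(1\leq i\leq a,\ v\in V_i,\ b\in\Z).
\]
Let $O=B\times J$, where $B$ is an open disc centered at $0$ on which all $|\la v,\theta\ra|<1/2$, and $J\subset\R^a$ is a product of open intervals. The hyperplanes cut $O$ into convex strata. Let $K$ be the dual cell complex and $X$ its $1$-skeleton, whose vertices are the chambers. Our example is the case $J=\R^a$, where $\Z^a$ acts freely and cocompactly. The other choices of $O$ serve for an induction.

We recall the standard properties of such complexes; see \cite{BCK}. A stratum of codimension $j$ corresponds to a $j$-dimensional zonotope $Z$, whose vertices are the adjacent chambers. Let $N_Z$ be the number of hyperplanes containing the stratum. If $N_Z=\dim Z$, then $Z$ is a cube. The distance in $X$ counts separating hyperplanes. Each cell has a $1$-Lipschitz projecting map $\pi_Z$ from $X$ onto its vertex set, with
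\[
d(x,v)=d(x,\pi_Zx)+d(\pi_Zx,v)\quad(v\in Z),\qquad \pi_{Z'}\pi_Z=\pi_{Z'}\quad(Z'\subset Z).
\]
Since open stars of strata are convex, each subcomplex of $K$ is homotopy equivalent to the union of the corresponding strata.

Let $K\la x,p\ra$ be the subcomplex of cells with all vertices in $B(x,p)$. These are the cells with $d(x,Z)+N_Z\leq p$. Put $\nu(Z)=N_Z-\dim Z$, and let $K_j$ consist of the cells with $\nu(Z)\leq mj$.

\begin{lem}\label{cells}
\begin{enumerate}
\item $K\la x,p\ra$ is contractible for $p\geq0$.
\item Each $\nu(Z)$ is a multiple of $m$. If $\nu(Z)>0$, then $\dim Z\geq2$, each facet $Z'$ has $N_{Z'}\leq N_Z-m-1$, and $Z$ is the complex $K$ of another choice of $O$.
\item For $j\geq0$, the inclusion $K_j\to K_{j+1}$ is zero on reduced homology.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix a point in the chamber $x$. The number $d(x,Z)+N_Z$ counts the hyperplanes meeting a closed segment from this point to the stratum of $Z$. So the corresponding union of strata is star-shaped.

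(2) A vector $\theta\neq0$ is orthogonal to at most one of our non-parallel vectors. Hence the hyperplanes through $(\theta,t)$ consist of at most one from each family $i\geq1$, together with at most one more. Their normals are independent, so $\nu=0$. At a point $(0,t)$ where $t$ has exactly $i$ integer coordinates, we have
\[
N_Z=m+2+i(m+1),\qquad\dim Z=i+2,\qquad\nu(Z)=m(i+1).
\]
A facet of this cell has $\nu=0$ or $\nu=mi$. Taking for $O$ a small neighborhood of $(0,t)$ gives the last assertion.

(3) Let $\Sigma\subset J$ be the set of points with at least $j$ integer coordinates. Then $K_j\simeq O\setminus(0\times\Sigma)$, and
\[
(O,O\setminus(0\times\Sigma))=(B,B\setminus0)\times(J,J\setminus\Sigma).
\]
The space $J\setminus\Sigma$ is homotopy equivalent to the $(j-1)$-skeleton of a contractible cube complex. So $H_\ast(J,J\setminus\Sigma)$ is concentrated in degree $j$, and $\widetilde H_\ast(K_j)$ in degree $j+1$. The map is therefore zero for degree reasons.
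\end{proof}

\subsection{The ordinary spectral sequence}
Let $C(Z)$ be the complex of tuples of vertices of $Z$. We define $W=\bigoplus_Z Z\otimes C(Z)$, with $Z$ in degree $\dim Z$ and with differential
\[
\del(Z\otimes c)=\sum_{Z'}[Z:Z']\,Z'\otimes\pi_{Z'}c+(-1)^{\dim Z}Z\otimes\del c .
\]
We give $Z\otimes\sigma$ the filtration degree $N_Z+L(\sigma)$.

\begin{lem}\label{model}
There are isomorphisms $H_\ast(F_pW)\cong H_\ast(F_pC(X))$ compatible with increasing $p$.
\end{lem}
\begin{proof}
Filter $\widehat W=C^{\rm cell}(K)\otimes C(X)$ by giving $Z\otimes\sigma$ the degree $N_Z+d(x_0,Z)+L(\sigma)$, where $\sigma=(x_0,\dots,x_n)$. The augmentation of $K$ defines $F_p\widehat W\to F_pC(X)$. The part over a tuple $\sigma$ is the cellular complex of $K\la x_0,p-L(\sigma)\ra$. Filtering by the degree of $\sigma$, we see from Lemma \ref{cells} (1) that this map is a quasi-isomorphism.

There is also a chain map $F_p\widehat W\to F_pW$ given by $Z\otimes\sigma\mapsto Z\otimes\pi_Z\sigma$. We filter by $\dim Z$. It then suffices to show that $\pi_Z$ is a deformation retraction of the complex of tuples with $d(x_0,Z)+L(\sigma)\leq p-N_Z$ onto $F_{p-N_Z}C(Z)$. Write $y_i=\pi_Zx_i$. We have
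\[
d(y_j,y_{j+1})+d(y_{j+1},x_{j+1})=d(y_j,x_{j+1})\leq d(y_j,x_j)+d(x_j,x_{j+1}).
\]
Summing over $j<i$ gives $L(y_0,\dots,y_i,x_i,\dots,x_n)\leq d(x_0,Z)+L(\sigma)$. Hence the prism homotopy preserves that complex.
\end{proof}

\begin{lem}\label{upper}
For every choice of $O$, we have $\mu(X)\leq m$.
\end{lem}
\begin{proof}
We show by induction on $n$, for all $O$ at once, that a reduced $n$-cycle in $F_p$ bounds in $F_{p+m+1}$. This is clear if $n=0$ or $p<n$. Otherwise, by Lemma \ref{model}, we may consider a cycle $w\in F_pW_n$.

The augmentations of the $C(Z)$ define a chain map $\varepsilon:W\to C^{\rm cell}(K)$. The cells of $\varepsilon w$ have $\nu\leq p-n$. By Lemma \ref{cells}, we have $\varepsilon w=\del\sum_Z b_ZZ$, where the $(n+1)$-cells $Z$ that occur have $\nu(Z)\leq p-n+m$, that is, $N_Z\leq p+m+1$. Choose vertices $v_Z\in Z$ and put $b=\sum_Z b_ZZ\otimes(v_Z)\in F_{p+m+1}W$. Each facet $Z'$ of such a cell has $N_{Z'}\leq p$: this follows from Lemma \ref{cells} (2) if $\nu(Z)>0$, and from $N_{Z'}=n$ otherwise. So $\del b\in F_pW$. Replacing $w$ by $w-\del b$, we may assume $\varepsilon w=0$.

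Write $w=\sum_Z Z\otimes c_Z$, and take $Z$ of maximal dimension with $c_Z\neq0$. Then $c_Z$ is a reduced cycle in $F_{p-N_Z}C(Z)$. Put $s=1$ if $\nu(Z)=0$, and $s=m+1$ otherwise. We have $c_Z=\del c'$ with $c'\in F_{p-N_Z+s}C(Z)$. In the first case this holds because cubes are diagonal \cite{HW}. In the second it holds by induction, since $c_Z$ has degree at most $n-2$.

Now subtract from $w$ the boundary of $(-1)^{\dim Z}Z\otimes c'\in F_{p+m+1}W$. This removes the term at $Z$ and adds terms at its facets $Z'$. The new terms lie in $\ker\varepsilon$, and they lie in $F_pW$ because $N_{Z'}\leq N_Z-s$. After finitely many such steps $w$ becomes zero.
\end{proof}

\subsection{A long differential}

\begin{prp}\label{sharp}
For $J=\R^a$, we have $\bar\mu(X)=m$ and $\asdim X=a$. In both $E^\BM$ and $E^\uf$, the differential $d^{(a+1)m+1}$ into total degree $a+1$ is nonzero.
\end{prp}
\begin{proof}
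The graph is quasi-transitive and quasi-isometric to $\Z^a$. So $\asdim X=a$, and $\bar\mu(X)\leq m$ by Lemma \ref{upper}.

The $(a+2)$-cells of $K$ correspond to the points of $0\times\Z^a$, and each has $N_Z=N:=(a+1)m+a+2$. Let $P$ be their sum, with the orientations given by $\R^{a+2}$. In $\del P$, the facets dual to segments in $0\times\R^a$ cancel in pairs. The other facets are cubes, and each belongs to only one $(a+2)$-cell. So $\del P$ is a nonzero sum of cells with $N_Z=a+1$.

Fix a direction parallel to none of the hyperplanes. Let $x_Z$ be the chamber entered from the stratum of $Z$ in this direction. For $Z'\subset Z$, no hyperplane containing the stratum of $Z'$ separates $x_Z$ from $x_{Z'}$, so $d(x_Z,x_{Z'})\leq N_Z-N_{Z'}$. Hence we have acyclic carriers
\[
Z\mapsto C\la x_Z,N_Z\ra,\qquad \sigma\mapsto K\la x_0,L(\sigma)\ra,\qquad Z\mapsto K\la x_Z,N_Z\ra .
\]
The first gives a chain map $\iota:C^{\rm cell}(K)\to C(X)$, which we choose $\Z^a$-equivariant. The second gives $\rho:C(X)\to C^{\rm cell}(K)$. The third carries both $\rho\iota$ and the identity, so it carries a homotopy $h$ between them. All three maps extend to infinite chains.

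Put $z=\iota\del P$. Then $z\in F_{a+1}C^\uf_{a+1}$, and $z$ is the boundary of the uniformly finite chain $\iota P$. For $p<N$, the complex $K\la x,p\ra$ contains no $(a+2)$-cell. This has two consequences. First, $h\del P=0$, and so $\rho z=\del P\neq0$. Second, $\rho$ vanishes on $F_{N-1}C^\BM_{a+2}$. Therefore $z$ does not bound in $F_{N-1}C^\BM$.

By Lemma \ref{dictionary} (1), in both spectral sequences some $d^r$ into total degree $a+1$ with $r\geq N-(a+1)=(a+1)m+1$ is nonzero. Proposition \ref{forward} gives $r\leq(a+1)\bar\mu(X)+1$. Hence $r=(a+1)m+1$ and $\bar\mu(X)=m$.
\end{proof}

\section{Cayley graphs}\label{groups}
We now prove Theorem \ref{D}. All Cayley graphs are taken with respect to finite generating sets.

\subsection{Finite convergence}

\begin{prp}\label{FP}
Let $X$ be a Cayley graph of $G$. If $G$ is of type $FP_\infty$, then $E^\bullet$ converges finitely. The converse holds if $\asdim G<\infty$.
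\end{prp}
\begin{proof}
The tuples form a contractible simplicial set with a free $G$-action, and each $F_p$ is cocompact. By Brown's criterion \cite{Br}, $G$ is of type $FP_\infty$ if and only if, for all $n,p$, the map $\widetilde H_n(F_pC)\to\widetilde H_n(F_{p'}C)$ is zero for some $p'$. By Lemma \ref{dictionary} this is finite convergence of $E$. Now apply \eqref{qt} and Propositions \ref{forward} (3) and \ref{equiv}.
\end{proof}

\begin{eg}\label{thompson}
Let $G=\Lambda\times\mathbf F$, where $\Lambda=\Z/2\wr\Z$ and $\mathbf F$ is Thompson's group. It is not of type $FP_2$, since it retracts onto $\Lambda$. Nevertheless $E^\BM$ converges finitely. Indeed, by \cite{BG}, the $\Z\mathbf F$-module $\Z$ has a free resolution $P$ of finite type for which ${\rm Hom}_{\mathbf F}(P,\Z\mathbf F)$ is exact. The complex $C(G)$ is $G$-homotopy equivalent to $C(\Lambda)\otimes P$. So, in any finite range of degrees, the inclusion $F_pC(G)\to F_{p''}C(G)$ factors up to $G$-homotopy through $F_{p'}C(\Lambda)\otimes P$ for suitable $p',p''$. The finitely supported cochains of this last complex form an exact complex of free abelian groups, so its Borel--Moore homology is zero. Thus, in that range of degrees, every Borel--Moore cycle in $F_p$ bounds in $F_{p''}$.
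\end{eg}

\subsection{Finite and infinite depth}

\begin{prp}\label{balls}
Let $K$ be a regular cell complex of dimension $N<\infty$ with vertex set $X$, in which the vertex set of each cell has diameter at most $b$. Suppose that, for some $c$, all inclusions $K\la x,p\ra\to K\la x,p+c\ra$ are zero on reduced homology. Then $\bar\mu(X)\leq N(b+c)$.

Consequently $\mu^\bullet(X)<\infty$ for hyperbolic graphs of bounded geometry, for Cayley graphs of $\Z^n$, and for Cayley graphs of Coxeter systems.
\end{prp}
\begin{proof}
Put $s=N(b+c)$. By induction on $n$, there is an augmentation-preserving chain map $\rho:C\to C^{\rm cell}(K)$ sending each tuple $\sigma$ of degree $n$ into $K\la x_0,L(\sigma)+nc\ra$. It vanishes for $n>N$. By acyclic carriers, there is a chain map $\iota$ sending each cell to a combination of tuples of its vertices, and its image lies in $F_{Nb}$. Both $\iota\rho$ and the identity are carried by $\sigma\mapsto C\la x_0,L(\sigma)+s\ra$. Let $h$ be a carried homotopy with $1-\iota\rho=\del h+h\del$.

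If $z\in F_p$ is a reduced cycle with vertices in $B(x,R)$, then $\rho z=\del w$ for a chain $w$ of $K\la x,R+p+(N+1)c\ra$. Hence $z=\del(hz+\iota w)$. This filling lies in $F_{p+s}$, and its vertices lie in a ball around $x$ of radius independent of $x$ and $z$.

For a hyperbolic graph we take a Rips complex with large parameter. Rips's contraction \cite[III.$\Gamma$.3.23]{BH} moves vertices towards a base point, so it contracts each $K\la x,p\ra$. For $\Z^n$ we take the standard cubulation of $\R^n$. A word metric is at bounded distance from a norm, so for large $c$ the inclusions factor through convex sets. For a Coxeter system we take the Davis complex \cite{Da} and add vertices in order of length. The descent set of each $w\neq1$ is nonempty and spherical, so each descending link is a simplex, and $K\la1,p\ra$ is contractible. In all three cases the asymptotic dimension is finite \cite{Roe2,BD}, and Theorem \ref{A} applies.
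\end{proof}

\begin{prp}\label{distorted}
Let
\[
G=\la g_0,g_1,g_2,g_3,y\mid g_{i+1}g_ig_{i+1}^{-1}=g_i^2\ (i=0,1,2),\ [g_0,y]=1\ra .
\]
For every Cayley graph $X$ of $G$, the spectral sequences $E$, $E^\BM$ and $E^\uf$ converge finitely, but none degenerates at a finite page.
\end{prp}
\begin{proof}
The group arises from $\Z$ by four HNN extensions along infinite cyclic subgroups. Hence the presentation is aspherical and $\asdim G<\infty$ \cite{BD}. Finite convergence follows from Proposition \ref{FP} and its proof. Moreover, $H^\bullet_n(X)=0$ for $n>2$, since $C$ is $G$-homotopy equivalent to a finite free resolution of length $2$. So each of the three spectral sequences has finitely many nonzero $E^\infty$-terms, and degeneration would imply finite depth. By Theorem \ref{C}, it suffices to show that $\mu(X)=\infty$.

Suppose that $s=\mu(X)+1$ is finite, and let $p\geq1$. By the Cartan--Leray spectral sequence, the kernel of $H_2(F_pC/G)\to H_2(G)$ has a natural two-step filtration by subquotients of $H_1(G;H_1(F_pC))$ and $H_0(G;H_2(F_pC))$. Here $C/G$ is the normalized bar complex. Both coefficient modules die in $F_{p+s}$, so this kernel dies in $H_2(F_{p+2s}C/G)$.

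Consider the cycles $T_M=[g_0^M|y]-[y|g_0^M]$. We have $[T_M]=M[T_1]$ in $H_2(G)$. The class $[T_1]$ has infinite order, since it is represented by the commutator cell of an aspherical $2$-complex. If $T_1,T_M\in F_p$, then the linear system
\[
\del c+tT_1=T_M,\qquad c\in(F_{p+2s}C_3/G)\otimes\mathbb Q,\quad t\in\mathbb Q,
\]
is therefore solvable, and every solution has $t=M$. It has $e^{O(p)}$ equations. Each column, including the right-hand side, is integral with $\ell^1$-norm at most $4$. Cramer's rule and Hadamard's inequality give $\log M\leq e^{O(p)}$.

For $M=2^{2^{2^k}}$, however, the relations show that $g_0^M$ has word length $O(k)$. We may thus take $p=O(k)$, which is a contradiction for large $k$.
\end{proof}

\end{document}
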